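\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\rd}{{\rm d}}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bF}{\mathbb F}
\newcommand{\bL}{\mathbb L}
\newcommand{\bR}{\mathbb R}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\mQ}{\mathfrak Q}
\newcommand{\mz}{\mathfrak z}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\step}[1]{\par\smallskip$\mathbf{#1}.\;$}
\newcommand{\epr}{\hfill$\square$\par\medskip}

\begin{document}

\title[Adaptive estimation under local privacy]{Adaptive estimation of the $\bL_2$-norm of a density under local differential privacy. Exact rates}
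\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{62G05, 62G10, 62G20}
\keywords{quadratic functional, local differential privacy, minimax adaptive estimation, shared randomness, interactive protocol, adaptive testing}

\begin{abstract}
We study the estimation of $\int f^2$ for a density $f$ on $[0,1]^d$ of unknown smoothness $s$, when each of $n$ observations is released under $\alpha$-local differential privacy. Previous minimax and adaptive bounds for this problem match only up to logarithmic factors. We find the exact rates. Put $N=n\alpha^2$. In the nonparametric zone the adaptive rate is $(\ln^{3/2}N/N)^{4s/(4s+3d)}$ for non-interactive protocols, $(\ln^{2}N/N)^{2s/(2s+d)}$ for non-interactive protocols with a shared random seed, and $(\ln N/N)^{2s/(2s+d)}$ for interactive protocols. The minimax rates are the same expressions without logarithms. Thus a shared seed can replace interaction when $s$ is known, but not when it is unknown. We also find the exact adaptive separation rates in uniformity testing for the three classes of protocols.
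\end{abstract}

\maketitle

\section{Introduction}

Let $X_1,\ldots,X_n$ be independent random vectors with a common density $f$ on $I=[0,1]^d$. They are not observed. The owner of $X_i$ releases a message $Z_i$ drawn from a Markov kernel $Q_i(\cdot|X_i)$ such that
\begin{equation}\label{eq:ldp}
Q_i(A|x)\leq e^{\alpha}Q_i(A|x'),\qquad\forall A,\;\forall x,x'\in I.
\end{equation}
We distinguish three classes of protocols, $\mQ_1\subset\mQ_2\subset\mQ_3$.
\begin{itemize}
\item[$\mQ_1$:] {\em Non-interactive protocols.} The kernels $Q_1,\ldots,Q_n$ are fixed in advance.
\item[$\mQ_2$:] {\em Non-interactive protocols with a shared seed.} The kernels may depend on a public random element $U$ which is independent of the sample.
\item[$\mQ_3$:] {\em Sequentially interactive protocols.} The kernel $Q_i$ may depend on $U$ and on $Z_1,\ldots,Z_{i-1}$.
\end{itemize}
All spaces are standard Borel. In $\mQ_3$ the seed is only a convenience, since it can be attached to the first message. The statistician sees $Z=(U,Z_1,\ldots,Z_n)$, whose law is denoted by $\bP_f$, and wants to estimate
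$$
\Phi(f)=\|f\|_2^2=\int_I f^2(x)\rd x.
$$
A {\em procedure} is a protocol together with a measurable function of $Z$, and $\widetilde\Phi\in\mQ_p$ means that the protocol belongs to $\mQ_p$. We use the risks
$$
\cR_n[\widetilde\Phi,f]=\big(\bE_f[\widetilde\Phi-\Phi(f)]^2\big)^{1/2},\qquad
\cR_n[\widetilde\Phi,\bF]=\sup_{f\in\bF}\cR_n[\widetilde\Phi,f].
$$
Throughout, $\alpha\in(0,1]$ may depend on $n$, and limits are taken as $N:=n\alpha^2\to\infty$.

\subsection{Minimax theory}
Fix an integer $R>d$, an index $r\in[2,\infty]$ and a radius $L>1$. Let $\Delta_u^R$ be the difference operator of order $R$ with step $u\in\bR^d$.

\begin{definition}
For $s\in(0,R)$ the Nikolskii class $\bF_s$ consists of the probability densities on $I$ such that $\|f\|_r\leq L$ and $\|\Delta_u^Rf\|_r\leq L|u|^s$ for all $u\in\bR^d$. The last norm is taken over $\{x\in I: x+Ru\in I\}$.
\end{definition}

Since $1\leq\|f\|_2\leq L$ on $\bF_s$, all our results hold for $\|f\|_2$ as well as for its square. Introduce
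$$
\gamma_1=\tfrac32,\quad\gamma_2=\gamma_3=1,\qquad \mz_p(s)=\frac{2s}{2s+\gamma_pd},\qquad s^*_p=\frac{\gamma_pd}{2}.
$$
We have $\mz_p(s)<1/2$ if and only if $s<s_p^*$, and we call this range the nonparametric zone.

With direct observations the minimax rate is $n^{-4s/(4s+d)}\vee n^{-1/2}$, see \cite{BR} and \cite{BM}. The private problem was studied for $d=1$ by \cite{BRS}. They proved that, up to powers of $\ln N$, the minimax rate is $N^{-\mz_p(s)}\vee N^{-1/2}$ for $p=1$ and $p=3$. Hence the elbow is at $3/4$ for non-interactive protocols and at $1/2$ for interactive ones. The class $\mQ_2$ lies between their two models.

\subsection{Minimax adaptive theory}
A procedure is {\em optimally adaptive} on a set $S$ if it attains the minimax rate on $\bF_s$ uniformly in $s\in S$. Here neither the estimator nor the protocol may depend on $s$.

With direct observations such estimators do not exist in the nonparametric zone, and $n$ has to be replaced by $n/\sqrt{\ln n}$. This was found by \cite{EL} in the white noise model. \cite{CGL} proved it for densities on $\bR^d$ by means of a generic lower bound for two classes. One takes a density belonging to the smoother class and a mixture of its perturbations belonging to the rougher one. If the second moment of the likelihood ratio is at most a small power of $n$, then an estimator which is accurate at the first density fails under the mixture. This is the idea on which we build.

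Under privacy constraints, \cite{BRS} constructed adaptive procedures which lose powers of $\ln N$, and \cite{LLL} did the same for non-interactive goodness-of-fit testing. To our knowledge, it has remained open what loss is necessary in either problem. For the estimation of $f$ itself a logarithmic cost of adaptation was established by \cite{CCV25}.

\subsection{Objectives and organization of the paper}
Our purpose is to determine the price of adaptation in both problems and for all three classes.

\step{1^0} The results are stated in Section \ref{sec:main}. In the estimation problem $N$ has to be divided by $\ln^{3/2}N$, $\ln^2N$ and $\ln N$ for $\mQ_1$, $\mQ_2$ and $\mQ_3$ respectively.

\step{2^0} Section \ref{sec:lb} carries the two-class argument over to private experiments. The perturbed resolution level, and for $\mQ_1$ also the prior, are now chosen according to the protocol.

\step{3^0} Section \ref{sec:blocks} describes the estimators from which our procedures are assembled. The theorems are proved in Section \ref{sec:proofs}, and two auxiliary statements in the Appendix.

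\section{Exact rates of estimation and testing}\label{sec:main}

We first remove the logarithms from the minimax rates.

\begin{theorem}\label{th:minimax}
For any $p\in\{1,2,3\}$ and $s\in(0,R)\setminus\{s_p^*\}$
$$
\inf_{\widetilde\Phi\in\mQ_p}\cR_n[\widetilde\Phi,\bF_s]\asymp N^{-\mz_p(s)}\vee N^{-1/2}.
$$
\end{theorem}

Since $\mz_2=\mz_3$, the polynomial gain discovered in \cite{BRS} can be obtained from a shared seed alone. Set now
$$
\lambda_1=\ln^{3/2}N,\quad\lambda_2=\ln^2N,\quad\lambda_3=\ln N,\qquad
\psi_p(s)=\Big(\frac{\lambda_p}{N}\Big)^{\mz_p(s)}\vee N^{-1/2}.
$$
The following theorem is the main result of the paper.

\begin{theorem}\label{th:adaptive}
Let $p\in\{1,2,3\}$.

{\rm(i)} There is a procedure $\widehat\Phi\in\mQ_p$, independent of $s$, $r$ and $L$, such that for any compact $S\subset(0,R)\setminus\{s_p^*\}$
$$
\limsup_{N\to\infty}\;\sup_{s\in S}\;\psi_p^{-1}(s)\,\cR_n[\widehat\Phi,\bF_s]<\infty.
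$$

{\rm(ii)} For any compact interval $S\subset(0,R)\setminus\{s_p^*\}$ of positive length
$$
\liminf_{N\to\infty}\;\inf_{\widetilde\Phi\in\mQ_p}\;\sup_{s\in S}\;\psi_p^{-1}(s)\,\cR_n[\widetilde\Phi,\bF_s]>0.
$$
\end{theorem}

Thus the family $\psi_p$ is attainable and cannot be improved on any interval, however short. The price of adaptation equals $\lambda_p^{\mz_p(s)}$ for $s<s_p^*$, and there is no price for $s>s_p^*$.

\begin{remark}
The logarithms have two sources. A protocol must divide its information among about $\ln N$ resolution levels, which costs a factor $\ln N$ in all three classes. In addition, an empty level may be mistaken for an occupied one only with polynomially small probability. This costs a further $\sqrt{\ln N}$ in $\mQ_1$ and a further $\ln N$ in $\mQ_2$. An interactive protocol avoids the second cost by re-examining only the levels which look occupied.
\end{remark}

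We turn to testing the hypothesis $f=f_0$, where $f_0\equiv1$. Write $\bP_0=\bP_{f_0}$ and set
$$
\bar\lambda_1=\ln N\sqrt{\ln\ln N},\qquad\bar\lambda_2=\bar\lambda_3=\ln N.
$$
For $t>0$ let $\mathbb H_p(t)$ be the union over $s\in S$ of the sets
$$
\big\{f\in\bF_s:\;\|f-f_0\|_2^2\geq t\,(\bar\lambda_p/N)^{\mz_p(s)}\big\}.
$$
Let $\mathcal E_p(t)$ be the infimum of $\bP_0(\text{reject})+\sup_{f\in\mathbb H_p(t)}\bP_f(\text{accept})$ over all protocols from $\mQ_p$ and all tests.

\begin{theorem}\label{th:test}
For any $p\in\{1,2,3\}$ and any compact interval $S\subset(0,R)$ of positive length
$$
\lim_{t\to0}\liminf_{N\to\infty}\mathcal E_p(t)=1,\qquad\lim_{t\to\infty}\limsup_{N\to\infty}\mathcal E_p(t)=0.
$$
\end{theorem}

The iterated logarithm familiar from \cite{Spok} is therefore present for $\mQ_1$ and absent for $\mQ_2$ and $\mQ_3$. Interaction improves on a shared seed in adaptive estimation, but not in adaptive testing.

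Our tools also apply to confidence sets. Fix $0<s_1<s_2<R$ and $\varepsilon\in(0,1/3)$. Call a random $\bL_2$-ball {\em honest and adaptive} if, for large $N$, it covers each $f\in\bF_{s_1}\cup\bF_{s_2}$ with probability at least $1-\varepsilon$, and its expected diameter is $O(N^{-s_i/(2s_i+2d)})$ uniformly on $\bF_{s_i}$, $i=1,2$. The latter is the rate of private density estimation, see \cite{DJW} for $d=1$. For non-interactive channels \cite{KR} showed that the critical ratio of regularities is $4/3$, and they raised the question of interactive channels.

\begin{corollary}\label{cor:conf}
In each of the classes $\mQ_2$ and $\mQ_3$, an honest and adaptive confidence ball exists if and only if $s_2\leq2s_1$.
\end{corollary}

\noindent{\bf Open problem 1.} Theorems \ref{th:minimax} and \ref{th:adaptive} leave out the single value $s=s_p^*$. In particular, we do not know whether the rate $N^{-1/2}$ is attainable at $s=d/2$ in $\mQ_3$.

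\smallskip
\noindent{\bf Open problem 2.} Our interactive procedure uses about $\ln N$ rounds. How does the price of adaptation depend on the number of rounds allowed?

\smallskip
\noindent{\it Some additional references.} The role of shared randomness in private testing of discrete distributions was clarified by \cite{ACFT} and \cite{ACT}. We take from these papers the use of random queries and the idea of perturbing along the least informative eigenvectors of a channel. Interactive testing is treated in \cite{BB}. Adaptive testing in the white noise model, including the division of resources among levels, is studied in \cite{SVZ} under communication constraints and in \cite{CCV24} under privacy constraints. Constrained risk inequalities go back to \cite{Lep} and \cite{BL}. The estimator $\widehat D^{(2)}$ below is a private version of the sketch of \cite{AMS}, and $\widehat D^{(3)}$ is a variant of the two-step estimator of \cite{BRS}. Our search over levels is related to the random walks used in noisy search by \cite{FRPU}.

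\section{Generic lower bounds in the private density model}\label{sec:lb}

From now on $N$ is large enough. The letters $c,C$ denote positive constants which may depend on $d,R,L$ and on the compact set in which $s$ varies, but not on $n$, $\alpha$ or the protocol. We write $k_j=2^{jd}$ and $\gamma=\gamma_p$. The Kullback--Leibler divergence is denoted by $\cK$, and $\bP_\mu=\int\bP_f\,\mu(\rd f)$ for a prior $\mu$.

\subsection{Case of two sets}
The next lemma is an entropy version of Theorem 2 in \cite{CGL}. It covers second moment conditions, because $\cK(\bP_\mu,\bP_0)\leq\ln\bE_0(\rd\bP_\mu/\rd\bP_0)^2$.

\begin{lemma}\label{lem:two}
Let $\mu$ be carried by $\{f\in\bF_s:\Phi(f)\geq1+2\rho\}$ and let $\cK(\bP_\mu,\bP_0)\leq K$. Then any estimator satisfies
$$
\max\big\{e^{K}\cR_n[\widetilde\Phi,f_0],\;\cR_n[\widetilde\Phi,\bF_s]\big\}\geq\rho/2.
$$
\end{lemma}

\noindent{\it Proof.} Let $A=\{\widetilde\Phi\geq1+\rho\}$. If $\cR_n[\widetilde\Phi,\bF_s]<\rho/2$, then $\bP_\mu(A)\geq1/2$. The data processing inequality gives $K\geq-\frac12\ln\bP_0(A)-\ln2$. Hence $\cR^2_n[\widetilde\Phi,f_0]\geq\rho^2\bP_0(A)\geq\rho^2e^{-2K}/4$.
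\epr

\subsection{Parameterized family of densities}
Take an orthonormal basis of compactly supported wavelets of class $C^R$, see \cite{Dau}. At each large level $j$ select $M_j\asymp k_j$ wavelets $\Lambda_{j,m}$ with disjoint supports inside $I$. They integrate to zero and are orthonormal across all levels.

Let $\cJ$ be a finite set of levels and let $\lambda\geq1$. For $j\in\cJ$ define $s(j)$ by $k_j^{\gamma}\lambda/N=2^{-2js(j)}$. This common value equals $(\lambda/N)^{\mz_p(s(j))}$.

\begin{assumption}\label{ass}
We have $\lambda\leq\ln^2N$, the numbers $s(j)$ lie in a fixed compact subset of $(0,R)$, and $\sum_{j'\in\cJ,\,j'<j}M_{j'}\leq M_j/4$ for all $j\in\cJ$.
\end{assumption}

For a small constant $\kappa>0$ set
$$
f_{j,y}=1+\delta_j\sum_{m=1}^{M_j}y_m\Lambda_{j,m},\qquad\delta_j^2=\kappa k_j^{\gamma-1}\lambda/N.
$$
The vector $y$ runs over $\mathbb Y_{M_j}$, where $\mathbb Y_M=\{y\in[-T,T]^M:|y|^2\geq M/8\}$ and $T\geq1$ is the absolute constant of Lemma \ref{lem:prior} below. The constants $c,C$ will not depend on $\kappa$. We have
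\begin{gather*}
\|f_{j,y}-1\|_\infty\leq C\sqrt\kappa\,2^{-js(j)},\\
|\Delta_u^Rf_{j,y}|\leq C\sqrt\kappa\,2^{-js(j)}\big(1\wedge2^j|u|\big)^R\leq C\sqrt\kappa\,|u|^{s(j)}.
\end{gather*}
Therefore, if $\kappa$ is small enough, then $|f_{j,y}-1|\leq1/4$ and
\begin{equation}\label{eq:sep}
f_{j,y}\in\bF_{s(j)},\qquad\Phi(f_{j,y})-1=\|f_{j,y}-f_0\|_2^2\geq2\rho_j,\qquad\rho_j:=c\kappa(\lambda/N)^{\mz_p(s(j))}.
\end{equation}

For $\mQ_1$ the prior has to be carried by a prescribed subspace. A random combination of basis vectors of this subspace may have coordinates of order $\sqrt{\ln M}$, which would spoil the rate. The following lemma avoids this loss. Its proof is in the Appendix.

\begin{lemma}\label{lem:prior}
There are absolute constants $T\geq1$ and $M_0$ with the following property. For any $M\geq M_0$ and any subspace $E\subset\bR^M$ with $\dim E\geq M/2$ there is a probability measure $\pi$ on $E\cap\mathbb Y_M$ such that
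$$
\iint e^{y^\top Ay'}\pi(\rd y)\pi(\rd y')\leq4e^{M\|A\|^2}
$$
for every symmetric matrix $A$ with operator norm $\|A\|\leq1/2$.
\end{lemma}

\subsection{Bounds on the likelihood ratios}

\begin{proposition}\label{prop:lb}
Let Assumption \ref{ass} hold and put $v=\kappa\lambda/|\cJ|$. For any protocol from $\mQ_p$ there are priors $\mu_j$ on $\{f_{j,y}:y\in\mathbb Y_{M_j}\}$, $j\in\cJ$, such that the ratios $\cL_j=\rd\bP_{\mu_j}/\rd\bP_0$ have the following properties.

{\rm(a)} If $p=1$, there is $\cJ'\subset\cJ$ with $|\cJ'|\geq|\cJ|/2$ such that
$$
\bE_0\cL_j^2\leq4e^{Cv^2},\qquad\bE_0\cL_j\cL_{j'}\leq1,\qquad j,j'\in\cJ',\;j\neq j'.
$$

{\rm(b)} If $p=2$, then $\min_{j\in\cJ}\cK(\bP_{\mu_j},\bP_0)\leq4v$.

{\rm(c)} If $p=3$, then $|\cJ|^{-1}\sum_{j\in\cJ}\cL_j\geq e^{-4v}$ almost surely under $\bP_0$.
\end{proposition}

\noindent{\it Proof.}
\step{1^0} Given the seed and the past messages, let $1+h_i(\cdot,x)$ be the density of $Q_i(\cdot|x)$ with respect to $\int_IQ_i(\cdot|x')\rd x'$. By (\ref{eq:ldp}) we may assume that $|h_i|\leq e^\alpha-1\leq2\alpha$. Regarding $h_i$ as a function of $x$ determined by $Z$, we have
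\begin{equation}\label{eq:lr}
\frac{\rd\bP_f}{\rd\bP_0}=\prod_{i=1}^n\big(1+\langle h_i,f-f_0\rangle\big).
\end{equation}
Let $a_{ij}\in\bR^{M_j}$ have the coordinates $\langle h_i,\Lambda_{j,m}\rangle$, so that $\langle h_i,f_{j,y}-f_0\rangle=\delta_ja_{ij}^\top y$. By the Bessel inequality, for every value of $Z$,
\begin{equation}\label{eq:bessel}
\sum_{j\in\cJ}\sum_{i=1}^n|a_{ij}|^2\leq4N.
\end{equation}

\step{2^0} For $p=2,3$ let $y$ be uniform on $\{-1,1\}^{M_j}$. Here $\delta_j^2=\kappa\lambda/N$ for all $j$. We have $|\delta_ja_{ij}^\top y|\leq1/2$, and $\ln(1+t)\geq t-t^2$ for $|t|\leq1/2$. Applying the Jensen inequality to the average over $j$ and $y$, with $Z$ fixed, we get
$$
\ln\Big(\frac1{|\cJ|}\sum_{j}\cL_j\Big)\geq-\frac1{|\cJ|}\sum_j\delta_j^2\sum_i|a_{ij}|^2\geq-4v.
$$
This is (c).

If $p=2$, the messages are independent given $U$, and the law of $U$ does not depend on $f$. Bounding each conditional divergence by the $\chi^2$-divergence gives
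$$
\cK(\bP_{f_{j,y}},\bP_0)\leq\delta_j^2\sum_i\bE_0(a_{ij}^\top y)^2.
$$
By convexity $\cK(\bP_{\mu_j},\bP_0)\leq\delta_j^2\sum_i\bE_0|a_{ij}|^2$, and (b) follows from (\ref{eq:bessel}).

\step{3^0} Let $p=1$ and $H_{jj'}=\sum_i\bE_0[a_{ij}a_{ij'}^\top]$. Under $\bP_0$ the functions $h_i$ are independent and centered. Hence (\ref{eq:lr}) and the inequality $1+t\leq e^t$ yield
\begin{equation}\label{eq:second}
\bE_0\bigg[\frac{\rd\bP_{f_{j,y}}}{\rd\bP_0}\,\frac{\rd\bP_{f_{j',y'}}}{\rd\bP_0}\bigg]\leq\exp\big(\delta_j\delta_{j'}\,y^\top H_{jj'}y'\big).
\end{equation}
Set $\cJ'=\{j\in\cJ:\tr H_{jj}\leq8N/|\cJ|\}$. By (\ref{eq:bessel}), $|\cJ'|\geq|\cJ|/2$. For $j\in\cJ'$ let $E_j$ consist of the vectors $y\in\bR^{M_j}$ such that
\begin{itemize}
\item $y$ is orthogonal to the eigenvectors of $H_{jj}$ whose eigenvalues exceed $32N/(|\cJ|M_j)$;
\item $H_{j'j}y=0$ for all $j'\in\cJ$ with $j'<j$.
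\end{itemize}
Each requirement imposes at most $M_j/4$ linear constraints, so $\dim E_j\geq M_j/2$. Let $y$ have the law provided by Lemma \ref{lem:prior} for $E_j$. For $j\notin\cJ'$ the prior is arbitrary.

If $j\neq j'$ belong to $\cJ'$, the right-hand side of (\ref{eq:second}) equals $1$. If $j=j'$, we may replace $\delta_j^2H_{jj}$ by its compression $A$ to $E_j$. Since $\delta_j^2=\kappa k_j^{1/2}\lambda/N$, we have $\|A\|\leq CvM_j^{-1/2}$. This tends to zero, because $M_j\geq N^c$ by Assumption \ref{ass}. Lemma \ref{lem:prior} now gives (a).
\epr

\begin{remark}
The proof of {\rm(c)} uses only (\ref{eq:lr}) and the bound on $h_i$. Both remain true for fully interactive protocols with discrete transcripts, in which an individual may speak many times under a total privacy level $\alpha$. Indeed, the probability of a transcript is then a product of $n$ factors, the $i$-th of which depends on $X_i$ only and varies by a ratio of at most $e^\alpha$. So our lower bounds for $\mQ_3$ in the nonparametric zone and in testing hold for such protocols too.
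\end{remark}

\section{Estimation at a single resolution level}\label{sec:blocks}

\subsection{Approximation spaces}
Let $V_j$ be the space of functions which are polynomials of degree less than $R$ on each dyadic cube of side $2^{-j}$, and let $P_j$ be the orthogonal projection on it. Put $W_0=V_1$ and $W_j=V_{j+1}\ominus V_j$ for $j\geq1$. Let $D_j$ be the squared norm of the projection of $f$ on $W_j$, so that $\Phi(f)=\sum_{j\geq0}D_j$. By Whitney's inequality, see \cite{DP}, any $f\in\bF_s$ satisfies
\begin{equation}\label{eq:approx}
D_j\vee\|f-P_jf\|_2^2\leq Ck_j^{-2\beta},\qquad\beta:=s/d.
\end{equation}

Let $W$ be either $V_j$ or $W_j$, and write $k=k_j$. This space is the orthogonal sum, over $k$ cubes, of rescaled copies of a fixed finite-dimensional space. Hence $\dim W\leq Ck$, and $W$ has an orthonormal basis $\{\chi_m\}$ whose elements are each supported in one cube, with $\sum_m|\chi_m|\leq C\sqrt k$. Combining the copies by a normalized Hadamard matrix of order $k$, we obtain a second orthonormal basis $\{\varphi_l\}$ with $\|\varphi_l\|_\infty\leq C$.

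A {\em random direction} in $W$ is the function $g=\sum_m\epsilon_m\chi_m$, where the $\epsilon_m$ are independent and uniform on $[-\sqrt3,\sqrt3]$. Different directions use independent parts of the seed. We have $\|g\|_\infty\leq C\sqrt k$. If the projection of a function $F$ on $W$ has squared norm $D>0$, then $\langle g,F\rangle$ has a log-concave law with mean zero and variance $D$. Consequently,
\begin{equation}\label{eq:dens}
\text{the density of }\langle g,F\rangle\text{ is bounded by }D^{-1/2}.
\end{equation}

\subsection{Queries}
Let $g$ be a bounded function and $\nu\geq1$. To {\em query $g$ with budget $\nu$} means to take $\lceil\nu/\alpha^2\rceil$ new individuals, each of whom releases one of the values $\pm\|g\|_\infty\coth(\alpha/2)$ with conditional mean $g(X_i)$. This is the binary mechanism of \cite{DJW}, and it satisfies (\ref{eq:ldp}). The {\em answer} is the average of these messages. By Hoeffding's lemma it equals $\langle g,f\rangle+\xi$, where, given $g$, the noise $\xi$ is centered and sub-Gaussian with variance factor $9\|g\|^2_\infty/\nu$. Queries with total budget at most $N/2$ use at most $n$ individuals.

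Let $D$ be the squared norm of the projection of $f$ on $W$. We use three estimators of $D$, each with total budget $\nu$.
\begin{itemize}
\item $\widehat D^{(1)}=\sum_lY_lY_l'$, where $Y_l,Y_l'$ are two answers to $\varphi_l$. The budget is divided equally.
\item $\widehat D^{(2)}(m)=m^{-1}\sum_{l=1}^mY_lY_l'$, where $Y_l,Y_l'$ are two answers to the $l$-th of $m$ random directions. The budget is divided equally.
\item $\widehat D^{(3)}$ is the answer, with budget $\nu/2$, to the function $\widehat g=\sum_lY_l\varphi_l$. Here $Y_l$ is an answer to $\varphi_l$, and these queries share the other half of the budget equally.
\end{itemize}
Note that $\widehat D^{(p)}$ can be computed within $\mQ_p$.

\begin{proposition}\label{prop:ub}
Put $\sigma^2=k/\nu$ and suppose that each query has budget at least $1$. The three estimators are unbiased, and the following bounds hold with constants depending only on $d$ and $R$.

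{\rm(a)} $\Var\widehat D^{(1)}\leq C(\sigma^2D+k\sigma^4)$, and for $1\leq x\leq k$
$$
\bP_f\big\{|\widehat D^{(1)}-D|>D/2+C\sigma^2\sqrt{kx}\big\}\leq4e^{-x}.
$$

{\rm(b)} $\Var\widehat D^{(2)}(m)\leq C(D+m\sigma^2)^2/m$, and
$$
\bP_f\big\{|\widehat D^{(2)}(m)-D|>(D+m\sigma^2)/2\big\}\leq2e^{-cm}.
$$

{\rm(c)} $\Var\widehat D^{(3)}\leq C\big(\sigma^2D+\sigma^4\ln(2k)\big)$.

{\rm(d)} The answer $Y$ to one random direction with budget $\nu$ satisfies $\bE_fY^2\leq D+C\sigma^2$ and $\bP_f\{|Y|\leq x\sigma\}\leq C(1+x)\sigma/\sqrt D$ for all $x>0$.
\end{proposition}

The proof is in the Appendix.

\section{Proofs of Theorems \ref{th:minimax}--\ref{th:test} and Corollary \ref{cor:conf}}\label{sec:proofs}

We write $\ell=\ln N$.

\subsection{Lower bounds in Theorems \ref{th:minimax}--\ref{th:test}}\label{sec:pf-lb}
We use two choices of $\cJ$.

For a fixed $s$ we take $\cJ=\{j\}$, where $j$ is the largest integer with $k_j^{2\beta+\gamma}\leq N$, and $\lambda=Nk_j^{-2\beta-\gamma}\asymp1$. Then $s(j)=s$ and $v\leq C\kappa$.

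For an interval $S=[s',s'']$ and a given $\lambda\in[1,\ell^2]$ we let $\cJ$ consist of those multiples $j$ of a large fixed integer for which $s'\leq s(j)\leq(s'+s'')/2$. Then $|\cJ|\asymp\ell$ and $v\leq C\kappa\lambda/\ell$. Assumption \ref{ass} holds in both cases.

\step{1^0} {\it The bound $N^{-1/2}$.} Let $f_t=1+t\Lambda$, where $\Lambda$ is one fixed wavelet from Section \ref{sec:lb}. For small $|t|$ we have $f_t\in\bF_s$ and $\Phi(f_t)=1+t^2$. By Theorem 1 of \cite{DJW} and the chain rule, $\cK(\bP_{f_t},\bP_{f_{t'}})\leq CN(t-t')^2$ for any protocol from $\mQ_3$. The two-point method with a small fixed $t>0$ and $t'=t+cN^{-1/2}$ gives the lower bound $cN^{-1/2}$. It remains to treat $s<s^*_p$ in Theorems \ref{th:minimax} and \ref{th:adaptive}.

\step{2^0} {\it The class $\mQ_3$.} Take either choice of $\cJ$, with $\lambda=\ell$ in the second one. Then $v\leq C\kappa$. Let $\bar\bP=|\cJ|^{-1}\sum_j\bP_{\mu_j}$. By Proposition \ref{prop:lb}(c),
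\begin{equation}\label{eq:dom}
\bar\bP(A)\geq e^{-C\kappa}\,\bP_0(A)\quad\text{for every event }A.
\end{equation}
So the two error probabilities of any test of $\bP_0$ against $\bar\bP$ sum to at least $e^{-C\kappa}$. In view of (\ref{eq:sep}), letting $\kappa\to0$ proves the lower bound of Theorem \ref{th:test} for $p=2,3$.

Now fix $\kappa$ with $e^{-C\kappa}\geq2/3$. Let $\rho=\min_j\rho_j$ and $A=\{\widetilde\Phi<1+\rho\}$. Either $\bP_0(A^c)\geq1/3$, or $\bP_{\mu_j}(A)\geq1/3$ for some $j$. In the first case $\cR_n[\widetilde\Phi,f_0]\geq\rho/\sqrt3$. In the second case $\cR_n[\widetilde\Phi,\bF_{s(j)}]\geq\rho_j/\sqrt3$. Since $f_0$ belongs to all classes, we obtain the lower bounds of Theorem \ref{th:minimax} for $p=2,3$ and of Theorem \ref{th:adaptive} for $p=3$.

\step{3^0} {\it Theorem \ref{th:adaptive} for $p=1,2$.} Take the second choice of $\cJ$ with $\lambda=\lambda_p$. Then $v^2\leq C\kappa^2\ell$ if $p=1$, and $v\leq C\kappa\ell$ if $p=2$. In both cases Proposition \ref{prop:lb} provides $j\in\cJ$ with $\cK(\bP_{\mu_j},\bP_0)\leq\ln4+C\kappa\ell$. By Lemma \ref{lem:two},
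$$
\text{either}\quad\cR_n[\widetilde\Phi,\bF_{s(j)}]\geq\rho_j/2\quad\text{or}\quad\cR_n[\widetilde\Phi,\bF_{s''}]\geq N^{-C\kappa}\rho_j/8.
$$
Here $\rho_j=c\kappa\psi_p(s(j))$. Choose $\kappa$ so that $C\kappa<\mz_p(s'')-\mz_p\big((s'+s'')/2\big)$. Then $N^{-C\kappa}\rho_j/\psi_p(s'')\to\infty$, and assertion (ii) follows.

\step{4^0} {\it Theorems \ref{th:minimax} and \ref{th:test} for $p=1$.} With the first choice of $\cJ$, Proposition \ref{prop:lb}(a) gives $\cK(\bP_{\mu_j},\bP_0)\leq C$. Lemma \ref{lem:two} then yields the lower bound of Theorem \ref{th:minimax}.

With the second choice and $\lambda=\bar\lambda_1$ we have $v^2\leq C\kappa^2\ln\ell$. Hence, for small $\kappa$,
$$
\bE_0\Big(\frac1{|\cJ'|}\sum_{j\in\cJ'}\cL_j\Big)^2\leq1+\frac{4\ell^{C\kappa^2}}{|\cJ'|}\to1.
$$
The total variation distance between $\bP_0$ and the corresponding mixture tends to zero. Together with (\ref{eq:sep}) this proves the lower bound of Theorem \ref{th:test}.
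\epr

\subsection{Upper bounds in Theorems \ref{th:minimax} and \ref{th:adaptive}}

\subsubsection{Preliminary remarks}
Let $J_0$ and $J$ be the largest integers with $k_{J_0}\leq N^{1/4}$ and $k_J\leq N/\ell^4$. Note that $J\leq3\ell/2$. All budgets below contain a factor $c_0=c_0(d,R)$, chosen so small that their sum does not exceed $N/2$. Each estimator has the form
$$
\sum_{j\leq J_0}\widehat D_j^{(1)}+\sum_{J_0<j\leq J}\widetilde D_j
$$
and is then projected on $[0,N]$. The projection does not increase the error. It also ensures that an event of probability $N^{-3}$ contributes at most $N^{-1/2}$ to the risk.

Let $\lambda=1$ in Theorem \ref{th:minimax} and $\lambda=\lambda_p$ in Theorem \ref{th:adaptive}. Set
\begin{gather*}
\tau_j=k_j^\gamma\lambda/N,\qquad k_*=(N/\lambda)^{1/(2\beta+\gamma)},\qquad\psi=k_*^{-2\beta}\vee N^{-1/2},\\
e_j=k_j^{-\beta}\sqrt{\tau_j},\qquad w_j=\ln(e+k_*/k_j).
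\end{gather*}
We must bound the risk by $C\psi$. We have $k_*\leq k_J$, and (\ref{eq:approx}) gives
\begin{equation}\label{eq:tail}
\sum_{j}(D_j\wedge\tau_j)+\sum_{j:\,k_j>k_*}D_j\leq C\psi.
\end{equation}
By (\ref{eq:approx}) again, $D_j\geq c\tau_j$ implies $k_j\leq Ck_*$. For all levels with $k_j\leq Ck_*$ we have $\tau_j+\sqrt{\tau_jD_j}\leq Ce_j$. Moreover,
\begin{equation}\label{eq:sum}
\sum_{j>J_0:\;k_j\leq Ck_*}w_j^2e_j\leq C\psi.
\end{equation}
Indeed, $e_j=k_*^{-2\beta}(k_j/k_*)^{\gamma/2-\beta}$, which proves (\ref{eq:sum}) if $\beta<\gamma/2$. If $\beta>\gamma/2$, then $e_j\leq N^{-(\beta-\gamma/2)/4}\sqrt{\lambda/N}$ for $j>J_0$, and the sum is $o(N^{-1/2})$.

A level $j\leq J_0$ receives the budget $c_0N/(j+1)^2$. By Proposition \ref{prop:ub}(a), the standard deviation of $\sum_{j\leq J_0}\widehat D_j^{(1)}$ is at most
$$
CN^{-1/2}\sum_{j\leq J_0}(j+1)k_j^{1/2-\beta}+C\ell^2N^{-5/8}.
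$$
If $\beta>\gamma/2$, this is $O(N^{-1/2})$. If $\beta<\gamma/2$, it is $O(\ell^2N^{-1/2+(\gamma/2-\beta)/4})$. The latter is $o(\psi)$, because $\mz_p(s)=1/2-(\gamma/2-\beta)/(2\beta+\gamma)$ and $2\beta+\gamma<3$. It remains to define and analyze $\widetilde D_j$.

\subsubsection{Known smoothness}
Put $\widetilde D_j=0$ if $k_j>k_*$. The other levels receive the budgets $c_0N/w_j^2$.

For $p=1$ take $\widetilde D_j=\widehat D_j^{(1)}$. For $p=2,3$ take $\widetilde D_j=\widehat D_j^{(2)}(m_j)$ with $m_j=\lceil k_j^{-2\beta}/\tau_j\rceil\leq2N^{3/4}$, so that $m_j\sigma^2\leq Cw_j^2k_j^{-2\beta}$. In both cases Proposition \ref{prop:ub} bounds the standard deviation of $\widetilde D_j$ by $Cw_j^2e_j$. Theorem \ref{th:minimax} follows from (\ref{eq:tail}) and (\ref{eq:sum}).

\subsubsection{Adaptation in $\mQ_1$ and $\mQ_2$}

\step{1^0} For $J_0<j\leq J$ compute a pilot estimator $\bar D_j$ with budget $c_0N/\ell$. It is $\widehat D_j^{(1)}$ if $p=1$ and $\widehat D_j^{(2)}(\lceil K_0\ell\rceil)$ if $p=2$. Apply Proposition \ref{prop:ub}, with $x=4\ell$ in part (a). For suitable $K_0$ and $K$, depending only on $d$ and $R$, the event
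$$
G=\big\{|\bar D_j-D_j|\leq(D_j+K\tau_j)/2\ \text{ for all }J_0<j\leq J\big\}
$$
has probability at least $1-N^{-3}$. Call the level $j$ {\em selected} if $\bar D_j>K\tau_j$, and put $\widetilde D_j=0$ otherwise.

On $G$, a level which is not selected has $D_j\leq3K\tau_j$. By (\ref{eq:tail}), such levels and the levels $j>J$ contribute at most $C\psi$. On $G$, a selected level has $D_j>K\tau_j/3$ and $D_j/3\leq\bar D_j\leq3D_j$. In particular, $k_j\leq Ck_*$.

\step{2^0} For $p=1$ put $\widetilde D_j=\bar D_j$ at the selected levels. On $G$ their total error is at most the sum of $|\bar D_j-D_j|$ over the deterministic set $\{J_0<j\leq J:k_j\leq Ck_*\}$. Each term has root mean square at most $Ce_j$ by Proposition \ref{prop:ub}(a), and (\ref{eq:sum}) applies.

\step{3^0} For $p=2$ the best number of directions depends on $D_j$, so the protocol provides all dyadic choices. For each $J_0<j\leq J$ and each integer $t\geq1$ with $2^t\leq N^{4/5}$, it computes $\widehat D_j^{(2)}(2^t)$ with budget $c_0N/(\ell t^2)$. At a selected level put
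$$
\widetilde D_j=\widehat D_j^{(2)}(2^{t_j}),\qquad t_j=\big\lceil\log_2\big(\bar D_j/(K\tau_j)\big)\big\rceil,
$$
and $\widetilde D_j=0$ if this value of $t$ is not available. On $G$ we have
$$
2^{t_j}\asymp D_j/\tau_j\leq C(k_*/k_j)^{2\beta+1}\leq CN^{3/4}.
$$
Hence $t_j$ is available and $t_j\leq Cw_j$. The new estimators are independent of the pilots. By Proposition \ref{prop:ub}(b), on $G$ the conditional root mean squared error of $\widetilde D_j$ is at most
$$
C2^{-t_j/2}\big(D_j+2^{t_j}t_j^2\tau_j\big)\leq Ct_j^2\sqrt{D_j\tau_j}\leq Cw_j^2e_j.
$$
Again (\ref{eq:sum}) applies.

\subsubsection{Adaptation in $\mQ_3$}

\step{1^0} Here $\tau_j=k_j\ell/N$. A {\em probe} of level $j$ queries two new random directions in $W_j$, each with budget $c_0N/\ell$. It is {\em positive} if the square of at least one answer exceeds $K\tau_j$, and {\em negative} otherwise. Let $q_j$ be the probability of a negative probe. By Proposition \ref{prop:ub}(d) we can choose $K=K(d,R)$ so that
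\begin{equation}\label{eq:probe}
q_j\geq3/4\ \text{ if }D_j\leq\tau_j,\qquad\text{and}\qquad q_j\leq C\tau_j/D_j\ \text{ for all }j.
\end{equation}

The search starts at level $J$ with a counter equal to $1$. At each step we probe the current level, adding $1$ to the counter if the probe is positive and subtracting $1$ if it is negative. When the counter reaches $0$, we move one level down and reset it to $1$. We stop on reaching $J_0$ or after $n_0=\lceil40\ell\rceil$ probes. Let $\widehat J$ be the final level.

\step{2^0} Let $j_*$ be the largest $j\in(J_0,J]$ with $D_j>\tau_j$, and let $j_*=J_0$ if there is none. We claim that
\begin{equation}\label{eq:walk}
\bP_f\{\widehat J>j_*\}\leq N^{-3},\qquad\bP_f\{\widehat J<j\}\leq C\tau_j/D_j,\quad J_0<j\leq J.
\end{equation}
Let $\zeta_i=-1$ if the $i$-th probe is made at a level above $j_*$ and is positive, and let $\zeta_i=1$ in all other cases. By (\ref{eq:probe}), the conditional mean of $\zeta_i$ given the past is at least $1/2$. If $\widehat J>j_*$, then all $n_0$ probes are made above $j_*$. The excess of negative over positive probes is at most the number of levels descended, so $\sum_{i\leq n_0}\zeta_i\leq J$. By the Azuma--Hoeffding inequality this has probability at most
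$$
\exp\big\{-(n_0/2-J)^2/(2n_0)\big\}\leq N^{-3}.
$$

Next, the search leaves the level $j$ only if a simple random walk started at $1$, which steps down with probability $q_j$, hits $0$. The probability that this ever happens is $1\wedge[q_j/(1-q_j)]\leq2q_j$. This proves (\ref{eq:walk}).

\step{3^0} Put $\widetilde D_j=0$ for $j>\widehat J$. For $J_0<j\leq\widehat J$ let $\widetilde D_j=\widehat D_j^{(3)}$, computed from new individuals with budget $c_0N/(\widehat J-j+1)^2$.

On $\{\widehat J\leq j_*\}$ these levels satisfy $k_j\leq Ck_*$ and $\widehat J-j+1\leq Cw_j$. Hence $\sigma^2\leq Cw_j^2\tau_j/\ell$. By Proposition \ref{prop:ub}(c), the conditional root mean squared error of $\widetilde D_j$ given the search is at most $Cw_j^2e_j$.

By (\ref{eq:walk}) and the Minkowski inequality, the omitted levels satisfy
$$
\Big(\bE_f\Big[\sum_{j>\widehat J}D_j\Big]^2\Big)^{1/2}\leq C\sum_{J_0<j\leq j_*}\sqrt{\tau_jD_j}+\sum_{j>j_*}D_j.
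$$
All these contributions are bounded by $C\psi$ in view of (\ref{eq:tail}) and (\ref{eq:sum}). None of the three adaptive procedures involves $s$, $r$ or $L$, and Theorem \ref{th:adaptive} is proved.
\epr

\subsection{Upper bounds in Theorem \ref{th:test}}
We keep the notation above with $\lambda=\bar\lambda_p$, and put $F=f-f_0$. Let $f\in\mathbb H_p(t)$, let $s$ be a corresponding smoothness, and choose $j^\circ\leq J$ with $k_{j^\circ}\asymp k_*$. If $t$ is large, (\ref{eq:approx}) gives
\begin{equation}\label{eq:signal}
\|P_{j^\circ}F\|_2^2\geq\|F\|_2^2/2\geq ct\,\tau_{j^\circ}.
\end{equation}
Subtracting $\int g$ from the answer to a query $g$, we may work with $F$ in place of $f$.

\step{1^0} Let $p=1$. For each $j\leq J$ with $k_j\geq\ell$ compute $\widehat D^{(1)}$ for the space $V_j$, with budget $c_0N/\ell$. Apply Proposition \ref{prop:ub}(a) with $x=2\ln\ell$. With probability at least $1-C/\ell$, each of these estimators differs from $\|P_jF\|_2^2$ by at most $(\|P_jF\|_2^2+K\tau_j)/2$. Reject if one of them exceeds $K\tau_j$. On this event the test accepts under $f_0$. By (\ref{eq:signal}) it rejects under $f\in\mathbb H_1(t)$ when $t$ is large.

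\step{2^0} Let $p=2$, which also covers $p=3$. We avoid multiple testing by merging all levels into one query. Let $g_j$, $0\leq j\leq J$, be independent random directions in $V_j$, and set
$$
g=\sum_{j=0}^J\bar g_j,\qquad\bar g_j=(\ell k_j)^{-1/2}g_j,\qquad[g]_B=(-B)\vee(g\wedge B),
$$
where $B\geq2$ is a constant. The summands are centered and $\|\bar g_j\|_\infty\leq C\ell^{-1/2}$. Query $[g]_B$ with budget $N/2$. The answer has conditional mean $\Gamma=\langle[g]_B,F\rangle$ and conditional variance at most $CB^2/N$. Reject if its absolute value exceeds $KN^{-1/2}$. The probability of rejection under $f_0$ is at most $CB^2/K^2$.

Let $f\in\mathbb H_2(t)$. Put $b=g-\bar g_{j^\circ}$ and $\omega=\|F\|_2(\ell k_{j^\circ})^{-1/2}$. By (\ref{eq:signal}), $\omega\geq c\sqrt{t/N}$. With $\theta(u)=u-[u]_B$ we have
$$
\Gamma=\langle\bar g_{j^\circ},F\rangle+\langle b,F\rangle-\langle\theta(g),F\rangle.
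$$
The first term is independent of $b$. By (\ref{eq:dens}) and (\ref{eq:signal}) its density is at most $C/\omega$. Given $b$, the last term is a sum of independent integrals over the dyadic cubes $\Pi$ of side $2^{-j^\circ}$, and $|\theta(g)-\theta(b)|\leq C\ell^{-1/2}1\{|b|>B-1\}$. Therefore
$$
\Var\big(\langle\theta(g),F\rangle\,\big|\,b\big)\leq\frac C\ell\sum_\Pi\Big(\int_\Pi|F|\,1\{|b|>B-1\}\Big)^2\leq\frac{C}{\ell k_{j^\circ}}\int_IF^2\,1\{|b|>B-1\}.
$$
Since $\bE\,b^2(x)\leq C$ for every $x$, the right-hand side has mean at most $C\omega^2/B^2$. Centering the last term at its conditional mean and using the Chebyshev inequality, we obtain for any $u>0$
$$
\bP\{|\Gamma|\leq u\omega\}\leq Cu+C(uB)^{-2}.
$$
If $t$ is so large that $u\omega\geq2KN^{-1/2}$, the sum of the error probabilities is at most
$$
Cu+C(uB)^{-2}+CB^2/K^2.
$$
It can be made arbitrarily small by choosing $u$, then $B$, and then $K$.
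\epr

\subsection{Proof of Corollary \ref{cor:conf}}
Put $\eta=N^{-s_1/(2s_1+d)}$. Note that $\eta\leq N^{-s_2/(2s_2+2d)}$ if and only if $s_2\leq2s_1$.

\step{1^0} Let $s_2>2s_1$, and suppose that an honest and adaptive ball exists in $\mQ_3$. Take the prior of Section \ref{sec:pf-lb} for the fixed smoothness $s_1$, with $e^{-C\kappa}\geq1/2$ in (\ref{eq:dom}). By (\ref{eq:sep}) it is carried by densities at distance at least $c'\eta$ from $f_0$, for some $c'>0$. Let $A$ be the event that the ball contains $f_0$ and has diameter less than $c'\eta$. Honesty and adaptivity give $\bP_0(A)\geq1-\varepsilon-o(1)$ and $\bar\bP(A)\leq\varepsilon$. Since $\varepsilon<1/3$, this contradicts (\ref{eq:dom}).

\step{2^0} Let $s_2\leq2s_1$. For $i=1,2$ choose $j_i$ with $k_{j_i}\asymp N^{d/(2s_i+2d)}$. Query the basis $\{\varphi_l\}$ of $V_{j_i}$ with total budget $N/6$ and put $\widehat f_i=\sum_lY_l\varphi_l$. On $\bF_{s_i}$ we have
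$$
\bE_f\|\widehat f_i-f\|_2^2\leq C\big(k_{j_i}^2/N+k_{j_i}^{-2s_i/d}\big)\leq CN^{-s_i/(s_i+d)}.
$$
Choose $j\geq j_1\vee j_2$ with $k_j\asymp N^{d/(2s_1+d)}$. Let $Y$ be the answer to a random direction $g$ in $V_j$ with budget $N/6$. Its noise has standard deviation at most $C\eta$, and $\|f-P_jf\|_2\leq C\eta$ on $\bF_{s_1}\cup\bF_{s_2}$. By (\ref{eq:dens}),
$$
\bP_f\big\{|\langle g,f-\widehat f_i\rangle|<\tfrac\varepsilon8\|P_jf-\widehat f_i\|_2\big\}\leq\varepsilon/4,\qquad i=1,2.
$$
Hence, for a large constant $K$, with probability at least $1-\varepsilon$ the density $f$ lies in both balls with centers $\widehat f_i$ and radii $K(|Y-\langle g,\widehat f_i\rangle|+\eta)$. The $i$-th radius has mean at most $C(\bE_f\|\widehat f_i-f\|_2+\eta)$. The smaller of the two balls is therefore honest and adaptive, and the protocol belongs to $\mQ_2$.
\epr

\section{Appendix}

\noindent{\it Proof of Lemma \ref{lem:prior}.}
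We condition a Gaussian vector to lie in a cube, a device familiar from discrepancy theory. Let $\xi$ be a standard Gaussian vector in $E$ and let $\mathcal C=[-T,T]^M$. Since $\dim E\geq M/2$, we have $\bP\{|\xi|^2<M/8\}\leq e^{-c_1M}$ with an absolute constant $c_1>0$. The coordinates of $\xi$ have variances at most $1$. By the inequality of \cite{Sid}, we can therefore choose $T$ so that
$$
\bP\{\xi\in\mathcal C\}\geq\prod_{m=1}^M\bP\{|\xi_m|\leq T\}\geq e^{-c_1M/2}.
$$
For large $M$ this gives $\bP\{\xi\in\mathbb Y_M\}\geq\bP\{\xi\in\mathcal C\}/2$. Let $\pi$ be the law of $\xi$ given $\xi\in\mathbb Y_M$. For $a\in E$, a Gaussian shift and the inequality of \cite{And} yield
$$
\bE\big[e^{a^\top\xi}1_{\mathcal C}(\xi)\big]=e^{|a|^2/2}\,\bP\{\xi+a\in\mathcal C\}\leq e^{|a|^2/2}\,\bP\{\xi\in\mathcal C\}.
$$
Projecting on $E$, we conclude that $\int e^{a^\top y}\pi(\rd y)\leq2e^{|a|^2/2}$ for all $a\in\bR^M$. Let $\xi'$ be standard Gaussian in $\bR^M$. Using the last bound twice,
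\begin{align*}
\iint e^{y^\top Ay'}\pi(\rd y)\pi(\rd y')&\leq2\int e^{|Ay|^2/2}\pi(\rd y)=2\,\bE\int e^{y^\top A\xi'}\pi(\rd y)\\
&\leq4\,\bE e^{|A\xi'|^2/2}=4\det(\mathrm{Id}-A^2)^{-1/2}\leq4e^{M\|A\|^2}.
\end{align*}
\epr

\noindent{\it Proof of Proposition \ref{prop:ub}.}
Unbiasedness follows from the conditional independence of different answers.

(a) Write $Y_l=f_l+\xi_l$ and $Y_l'=f_l+\xi_l'$, where $f_l=\langle f,\varphi_l\rangle$. The noises are independent and sub-Gaussian with variance factor $C\sigma^2$. We have
$$
\widehat D^{(1)}-D=\sum_lf_l(\xi_l+\xi_l')+\sum_l\xi_l\xi_l',
$$
which gives the variance bound. The first sum is sub-Gaussian with variance factor $C\sigma^2D$, and the Bernstein inequality applies to the second one. So with probability at least $1-4e^{-x}$ the error is at most $C\sigma\sqrt{Dx}+C\sigma^2(\sqrt{kx}+x)$. It remains to note that $C\sigma\sqrt{Dx}\leq D/2+C^2\sigma^2x/2$ and $x\leq\sqrt{kx}$.

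(b) For a random direction $g$, the variable $\langle g,f\rangle$ is sub-Gaussian with variance factor $3D$. The noise is conditionally sub-Gaussian with variance factor $Cm\sigma^2$. Hence the products $Y_lY_l'$ are independent, have mean $D$, and have sub-exponential norm at most $C(D+m\sigma^2)$. This gives the variance bound, and the deviation bound follows from the Bernstein inequality.

(c) Conditioning on $\widehat g$, we get
$$
\Var\widehat D^{(3)}\leq\Var\langle\widehat g,f\rangle+C\nu^{-1}\bE_f\|\widehat g\|_\infty^2\leq C\sigma^2D+C\sigma^2\,\bE_f\max_m\langle\widehat g,\chi_m\rangle^2.
$$
Each $\langle\widehat g,\chi_m\rangle$ is the sum of a number bounded by $\sqrt D$ and a sub-Gaussian variable with variance factor $C\sigma^2$. There are at most $Ck$ of them, so the last expectation is at most $C(D+\sigma^2\ln(2k))$.

(d) The noise has conditional variance at most $C\sigma^2$, which gives the first bound. By (\ref{eq:dens}) and the conditional Chebyshev inequality,
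$$
\bP_f\{|Y|\leq x\sigma\}\leq\frac1{\sqrt D}\int_\bR\Big(1\wedge\frac{C\sigma^2}{(|u|-x\sigma)_+^2}\Big)\rd u\leq\frac{C(1+x)\sigma}{\sqrt D}.
$$
\epr

\end{document}
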